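# The comparison theorem for μ-multiple Hurwitz zeta values by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhao extended the Ihara–Kaneko–Zagier comparison of the stuffle and shuffle regularizations to μ-multiple Hurwitz zeta values. We give a short, self-contained proof of their theorem for all complex μ with Re μ > 0. It includes the construction of both regularizations and the explicit comparison maps. A single operator ∂ is a derivation for both products, and the truncated sums converge once they are normalized by $N^{-\partial}$. One application of dominated convergence then produces the factor $\Gamma(1+\partial)$. No rates of convergence or structure theorems for the word algebras are needed.

## 1. The theorem

### 1.1 Definitions

We use the definitions of [LZ]. Fix $\mu\in\mathbb C$ with $\operatorname{Re}\mu>0$, and put $K=\mathbb Q[\mu]$. Let $\mathfrak H$ be the complex vector space whose basis is the set of words, including the empty word $1$, in the letters $y_{k,m}$ ($k\in\mathbb Z_{\ge1}$, $m\in\mathbb Q_{>0}$). Everything defined on letters or words is extended linearly.

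For a letter $a=y_{k,m}$ put $f_a(n)=\mu(n\mu+m)^{-k}$. For real $N\ge0$ put
$$
S_N(a_1\cdots a_r)=\sum_{0\le n_1\le\dots\le n_r\le N}f_{a_1}(n_1)\cdots f_{a_r}(n_r),\qquad S_N(1)=1 .
$$
Let $\mathfrak H^0$ be the span of the *admissible* and *quasi-admissible* elements
$$
1,\qquad w\,y_{k,m}\ \ (k\ge2),\qquad w\,(y_{1,m}-y_{1,m'}), \tag{1}
$$
where $w$ is any word. For $v\in\mathfrak H^0$ the limit $\zeta(v)=\lim_{N\to\infty}S_N(v)$ exists. Indeed, $S_N(wa)=\sum_{n\le N}f_a(n)S_n(w)$, where $S_n(w)$ grows at most like a power of $\log n$, and $f_a(n)=O(n^{-2})$ for the last factors $a$ in (1). The values of $\zeta$ on (1) are the μ-multiple Hurwitz zeta values and their "quasi" variants. Let $\mathcal Z$ be their $K$-span.

**The stuffle product.** Given $a=y_{k,m}$ and $b=y_{k',m'}$, expand $(X+m)^{-k}(X+m')^{-k'}$ in partial fractions and replace each $(X+p)^{-j}$ by $y_{j,p}$. The result $a\odot b$ is a rational combination of letters satisfying $f_af_b=\mu f_{a\odot b}$. The product $*$ has unit $1$ and is defined by
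$$
ua*vb=(u*vb)\,a+(ua*v)\,b-\mu\,(u*v)(a\odot b). \tag{2}
$$

**The shuffle product.** Each word has a second spelling, in letters $x$ and $z_l$ ($l\in\mathbb Q$):
$$
y_{k_1,m_1}\cdots y_{k_r,m_r}=z_{m_1}x^{k_1-1}\,z_{m_2-m_1}x^{k_2-1}\cdots z_{m_r-m_{r-1}}x^{k_r-1}.
$$
This identification is the map $\varphi_\mu$ of [LZ]. The spellings that occur are those in which every nonempty prefix has a positive sum of subscripts. That condition is preserved by shuffling. So $\mathfrak H$ has a second product ш, with unit $1$, defined in the second alphabet by
$$
ua\mathbin{\text{ш}}vb=(u\mathbin{\text{ш}}vb)\,a+(ua\mathbin{\text{ш}}v)\,b. \tag{3}
$$

### 1.2 Statement

Let $\gamma$ be Euler's constant and $D=d/dT$. Put
$$
h_m=\int_0^1\frac{1-t^{m/\mu-1}}{1-t}\,dt,\qquad c_{m,m'}=h_{m'}-h_m,\qquad A(X)=e^{\gamma X}\Gamma(1+X)=\sum_{k\ge0}\gamma_kX^k .
$$
In the notation of [LZ], $h_m=H(m/\mu-1)$.

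**Theorem (Li–Zhao).** *Let $m,m'\in\mathbb Q_{>0}$, and let $\bullet$ be either of the two products.*

**(a)** *There is a unique linear map $Z^\bullet_m:\mathfrak H\to\mathbb C[T]$ that is multiplicative for $\bullet$, equals $\zeta$ on $\mathfrak H^0$, and sends $y_{1,m}$ to $T$. It sends every word into $\mathcal Z[T]$.*

**(b)** *We have $Z^\bullet_{m'}=\tau_{m,m'}\circ Z^\bullet_m$, where $\tau_{m,m'}=e^{c_{m,m'}D}$. That is, $\tau_{m,m'}(T^n)=(T+c_{m,m'})^n$.*

**(c)** *We have $Z^{\text{ш}}_{m'}=\rho_{m,m'}\circ Z^{\ast}_m$, where $\rho_{m,m'}=A(D)\,e^{c_{m,m'}D}$. That is,*
$$
\rho_{m,m'}(T^n)=n!\sum_{k=0}^n\frac{\gamma_k}{(n-k)!}\,(T+c_{m,m'})^{n-k}.
$$
*In particular, $\rho_{m,m}=A(D)$ depends on neither $\mu$ nor $m$.*

**(d)** *The maps $\tau_{m,m'}$ and $\rho_{m,m'}$ are the only linear endomorphisms of $\mathbb C[T]$ satisfying the identities in (b) and (c). They preserve $\mathcal Z[T]$, and*
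$$
\rho_{m_1',m_2'}\circ\tau_{m_1,m_1'}=\tau_{m_2,m_2'}\circ\rho_{m_1,m_2}.
$$

Part (a) is Theorems 1.3 and 1.4 of [LZ]. Those concern $K$-linear maps on the $K$-span of the words, which is equivalent by extension of scalars. Parts (b)–(d) are the Comparison Theorem 1.5 together with Theorems 1.6 and 1.7. The double sum in Theorem 1.7 is the factorization $\rho_{m,m'}=\tau_{1,m'}\,\rho_{1,1}\,\tau_{m,1}$ written out.

In [LZ] the comparison maps are said to act on $\mathbb R[T]$. For nonreal $\mu$ this must be read as $\mathbb C[T]$. For real $\mu$, everything below holds equally over $\mathbb R$.

## 2. Earlier proofs, and what is new

For ordinary multiple zeta values the theorem is due to Ihara, Kaneko and Zagier [IKZ, Theorem 1] and to Boutet de Monvel [B]; see also Racinet [R, §2.1]. These proofs expand the truncated sums as polynomials in $\log N$ with a quantitative remainder. They then carry the main terms and the remainder separately through Abel summation.

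Other routes are known in that setting. Hoang Ngoc Minh [H, §2.2] compares renormalized limits of noncommutative generating series, using Lyndon factorizations and singularity analysis. Kaneko and Yamamoto [KY] use their integral–series identity. Seki [S] derives the extended double shuffle relations from the Maesaka–Seki–Watanabe formula and estimates for finite sums. Kaneko, Xu and Yamamoto [KXY, Theorem 2.2] allow one common Hurwitz shift, and compute generating series for both regularizations.

For arbitrary shifts, the only proof I know is that of Li and Zhao. It follows [IKZ] and uses:

- two structure theorems for the word algebras (Theorems 4.3 and 4.11);
- eight lemmas of estimates (Lemmas 4.1, 4.2, 4.9, 4.10, 4.20 and 4.24–4.26), some of them written only for real $\mu>0$;
- the Abel–Plana formula;
- separate arguments for the existence of $\rho$ and for its value (Theorems 4.21 and 4.27).

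What is new here is the proof, which rests on two observations.

1. **The space $\mathfrak H^0$ is the kernel of one operator $\partial$ that is a derivation for both products.** A telescoping identity then replaces both structure theorems.

2. **Normalizing before the Abel summation removes the need for remainder estimates.** The asymptotic proofs need rates of convergence because convergent factors get multiplied by divergent logarithms. Here the logarithms cancel exactly, in formula (7), and only convergence and boundedness are used.

One limit then constructs the shuffle regularization, proves that $\rho$ exists, and evaluates it. This works for real and complex $\mu$ alike, and it also simplifies the classical case (see the final remark).

The tools themselves are classical. The map $\pi$ in Lemma 3 is the Dixmier map of a locally nilpotent derivation [F, Ch. 1]. For ordinary multiple zeta values it corresponds to the explicit regularization formulas of [IKZ]. That $d/dT$ corresponds to deleting a letter appears in [R, §2.1]. Normalized limits like ours appear in dual form in [H], and go back to Drinfeld's definition of the KZ associator. Proposition 4 is modelled on the Abelian theorem for Laplace transforms [W, Ch. V], with $\partial$ in place of a numerical exponent. None of these results is assumed below.

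## 3. Algebra

Juxtaposition of maps denotes composition. A *$\bullet$-character* is a linear map $F:\mathfrak H\to\mathbb C$ with $F(1)=1$ and $F(u\bullet v)=F(u)F(v)$.

For $s>0$ and letters $a_i=y_{k_i,m_i}$, put
$$
L_s(a_1\cdots a_r)=\sum_{0\le n_1\le\dots\le n_r}f_{a_1}(n_1)\cdots f_{a_r}(n_r)\,e^{-s(n_r\mu+m_r)},\qquad L_s(1)=1 .
$$
Since $\operatorname{Re}\mu>0$, this series and its termwise derivative converge absolutely and locally uniformly in $s$. We use the convention $n_0=m_0=0$.

The first lemma is the usual pair of product formulas.

**Lemma 1.** *$S_N$ is a $\ast$-character, and $L_s$ is a ш-character.*

*Proof.* We use induction on the total length of the two words, the case of an empty word being trivial.

Let $\Delta$ be the backward difference in $n$, with $S_{-1}=0$ on nonempty words. Then $\Delta S_n(ua)=f_a(n)S_n(u)$, so
$$
\Delta\big(S_n(ua)S_n(vb)\big)=f_a(n)S_n(u)S_n(vb)+f_b(n)S_n(ua)S_n(v)-f_a(n)f_b(n)S_n(u)S_n(v).
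$$
By induction and (2), this equals $\Delta S_n(ua*vb)$. Summing over $0\le n\le N$ proves the first claim.

In the second alphabet we have
$$
-\frac{d}{ds}L_s(ua)=g_a(s)L_s(u),\qquad\text{where}\quad g_x=1,\quad g_{z_l}(s)=\frac{\mu e^{-ls}}{1-e^{-\mu s}} .
$$
Indeed, $-d/ds$ lowers $k_r$ by one, and if $k_r=1$ the remaining sum over $n_r\ge n_{r-1}$ is geometric. By induction and (3), the functions $L_s(ua)L_s(vb)$ and $L_s(ua\mathbin{\text{ш}}vb)$ have the same derivative. Both tend to $0$ as $s\to\infty$, so they are equal. ∎

Define $\partial:\mathfrak H\to\mathfrak H$ by
$$
\partial1=0,\qquad \partial(w\,y_{1,m})=w,\qquad \partial(w\,y_{k,m})=0\quad(k\ge2).
$$
In the second spelling, $\partial(wz_l)=w$ and $\partial(wx)=0$.

**Lemma 2.** *The operator $\partial$ is a derivation for both products. Its kernel, over $\mathbb C$ or over $K$, is spanned by the elements (1). In particular $\ker\partial=\mathfrak H^0$.*

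*Proof.* In either alphabet, $\partial(wa)=\varepsilon(a)w$ for a linear form $\varepsilon$ on the span of the letters. In the first alphabet, $\varepsilon(a)=\lim_{n\to\infty} nf_a(n)$, and hence $\varepsilon(a\odot b)=0$. Applying $\partial$ to (2) or (3) therefore gives
$$
\partial(ua\bullet vb)=\varepsilon(a)\,(u\bullet vb)+\varepsilon(b)\,(ua\bullet v),
$$
which is the Leibniz rule.

Write an element of $\mathfrak H$ as $c\cdot1+\sum_w w\,a_w$, where $w$ runs over words and each $a_w$ is a combination of letters $y_{k,m}$. Its image under $\partial$ is $\sum_w\varepsilon(a_w)w$. This vanishes exactly when, in each $a_w$, the coefficients of the letters $y_{1,m}$ add up to zero. That describes the span of (1). ∎

Since $\partial$ shortens words, any power series in $\partial$ acts on each element of $\mathfrak H$ as a finite sum. By the Leibniz rule, $e^{c\partial}$ respects both products for every $c\in\mathbb C$. For $\operatorname{Re}\lambda>0$ we write $\lambda^{\pm\partial}=e^{\pm(\log\lambda)\partial}$, with the principal logarithm.

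**Lemma 3.** *Fix a product $\bullet$ and a letter $y=y_{1,m}$. Put $Mw=y\bullet w$ and*
$$
\pi=\sum_{j\ge0}\frac{(-1)^j}{j!}M^j\partial^j .
$$
*Then $\pi(\mathfrak H)\subset\mathfrak H^0$, and every $\bullet$-character $F$ satisfies*
$$
F\,e^{-F(y)\partial}=F\pi. \tag{4}
$$

*Proof.* Since $\partial y=1$, we have $\partial M=M\partial+\mathrm{id}$. Hence $\partial M^j=M^j\partial+jM^{j-1}$, and
$$
\partial\pi=\sum_{j\ge0}\frac{(-1)^j}{j!}M^j\partial^{j+1}+\sum_{j\ge1}\frac{(-1)^j}{(j-1)!}M^{j-1}\partial^j=0 .
$$
Formula (4) follows from $FM=F(y)F$. ∎

## 4. The limit

We need two textbook formulas:
$$
\lim_{N\to\infty}\big(S_N(y_{1,m})-\log(N+1)\big)=\gamma-h_m, \tag{5}
$$
$$
\int_0^\infty\mu e^{-\mu\xi}\log^j(\mu\xi)\,d\xi=\Gamma^{(j)}(1). \tag{6}
$$
For (5), note that $\operatorname{Re}(m/\mu)>0$. Expanding $1/(1-t)$ gives $h_m=\sum_{n\ge0}\big(\frac1{n+1}-\frac1{n+m/\mu}\big)$, and (5) follows from the definition of $\gamma$. For $\mu>0$, formula (6) is Euler's integral differentiated $j$ times. It extends to $\operatorname{Re}\mu>0$ because its left side is holomorphic there.

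**Proposition 4.** *For every $w\in\mathfrak H$ the limits*
$$
\Phi(w)=\lim_{N\to\infty}S_N\big((N+1)^{-\partial}w\big),\qquad \Psi(w)=\lim_{s\to0^+}L_s\big((\mu s)^{\partial}w\big)
$$
*exist, and*
$$
\Psi=\Phi\,\Gamma(1+\partial).
$$

*Proof.* Put $F_N=S_N\,(N+1)^{-\partial}$ and $d_N=S_N(y_{1,1})-\log(N+1)$. Apply (4) to the $*$-character $S_N$, with $y=y_{1,1}$. This gives $F_N=S_N\,\pi\,e^{d_N\partial}$, that is,
$$
F_N(w)=\sum_j\frac{d_N^{\,j}}{j!}\,S_N(\pi\partial^jw).
$$
This finite sum converges as $N\to\infty$, by (5) and because $\pi\partial^jw\in\mathfrak H^0$. So $\Phi$ exists. Moreover $F_N(w)$ is locally bounded in $N$, and hence bounded on $0\le N<\infty$.

Now consider the Laplace transform
$$
B_s(w)=\int_0^\infty\mu e^{-\mu\xi}\,S_{\xi/s}(w)\,d\xi .
$$
The divergent logarithms cancel:
$$
S_{\xi/s}\,(\mu s)^\partial=F_{\xi/s}\,(\xi/s+1)^\partial(\mu s)^\partial=F_{\xi/s}\,\big(\mu(\xi+s)\big)^\partial. \tag{7}
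$$
Hence
$$
B_s\big((\mu s)^\partial w\big)=\sum_j\frac1{j!}\int_0^\infty\mu e^{-\mu\xi}\,\log^j\!\big(\mu(\xi+s)\big)\,F_{\xi/s}(\partial^jw)\,d\xi .
$$
For $0<s\le1$, the $j$-th integrand is at most $Ce^{-\xi\operatorname{Re}\mu}(1+|\log\xi|)^j$ in absolute value, with $C$ independent of $s$ and $\xi$. Dominated convergence and (6) give
$$
\lim_{s\to0^+}B_s\big((\mu s)^\partial w\big)=\sum_j\frac{\Gamma^{(j)}(1)}{j!}\,\Phi(\partial^jw)=\Phi\big(\Gamma(1+\partial)w\big). \tag{8}
$$

It remains to replace $B_s$ by $L_s$. Let $v=y_{k_1,m_1}\cdots y_{k_r,m_r}$ be a word. Since $\int_{sn}^\infty\mu e^{-\mu\xi}d\xi=e^{-sn\mu}$, termwise integration, justified by absolute convergence, gives
$$
L_s(v)=e^{-sm_r}B_s(v).
$$
Writing $B_s=\big(B_s(\mu s)^\partial\big)(\mu s)^{-\partial}$, we see from (8) that $B_s(v)=O(|\log s|^r)$. Thus $(L_s-B_s)(v)=O(s|\log s|^r)$. The element $(\mu s)^\partial w$ is a combination of finitely many fixed words, with coefficients polynomial in $\log s$. Therefore $(L_s-B_s)\big((\mu s)^\partial w\big)\to0$. ∎

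## 5. Proof of the theorem

**(a)** By Lemmas 1 and 2, $\Phi$ is a pointwise limit of $*$-characters and $\Psi$ is a pointwise limit of ш-characters. So they are themselves characters for these products.

On $\mathfrak H^0=\ker\partial$ we have $\Psi=\Phi=\zeta$. By (5) and $\Gamma'(1)=-\gamma$,
$$
\Phi(y_{1,m})=\gamma-h_m,\qquad\Psi(y_{1,m})=-h_m .
$$
It follows that the maps
$$
Z^*_m=\Phi\,e^{(T+h_m-\gamma)\partial},\qquad Z^{\text{ш}}_m=\Psi\,e^{(T+h_m)\partial}=\Phi\,\Gamma(1+\partial)\,e^{(T+h_m)\partial} \tag{9}
$$
have the three required properties.

Conversely, a map $Z$ with these properties is a $\bullet$-character for each complex value of $T$. By Lemma 3, $Ze^{-T\partial}=Z\pi=\zeta\pi$. Hence
$$
Z(w)=\sum_j\zeta(\pi\partial^jw)\,\frac{T^j}{j!},
$$
which proves uniqueness. If $w$ is a word, then $\pi\partial^jw$ has coefficients in $K$ and lies in $\ker\partial$. By Lemma 2 it is a $K$-combination of the elements (1), so $Z(w)\in\mathcal Z[T]$.

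**(b), (c)** From (9) we read off
$$
Z^\bullet_{m'}=Z^\bullet_m\,e^{c_{m,m'}\partial},\qquad Z^{\text{ш}}_{m'}=Z^*_m\,A(\partial)\,e^{c_{m,m'}\partial},\qquad Z^\bullet_m\,\partial=D\,Z^\bullet_m .
$$
The third identity gives $Z^\bullet_m\,G(\partial)=G(D)\,Z^\bullet_m$ for every power series $G$. This turns the first two identities into (b) and (c).

**(d)** With $M$ as in Lemma 3, the element $M^n1$ is a $K$-combination of words, and $Z^\bullet_m(M^n1)=T^n$. So the identities in (b) and (c) determine the image of each $T^n$. By (a), that image lies in $\mathcal Z[T]$.

The set $\mathcal Z$ is a ring, because the kernel of $\partial$ over $K$ is closed under $*$ and $\zeta=\Phi$ is multiplicative on it. Hence the comparison maps preserve $\mathcal Z[T]$. Finally, both sides of the last identity in (d) equal $A(D)\,e^{(h_{m_2'}-h_{m_1})D}$. ∎

**Remark (the classical case).** For ordinary multiple zeta values, use the letters $y_k$ with the usual two products. Take $S_N$ to be the sum over $0<n_1<\dots<n_r\le N$, and $L_s(w)=\operatorname{Li}_w(e^{-s})$. The same argument applies with $\mu=1$ and with $0$ in place of $h_m$. Now $L_s=B_s$, so the proof of Proposition 4 ends at (8). Given the two product formulas, [IKZ, Theorem 1] thus follows from Lemmas 2 and 3 and the single limit (8).
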